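\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Homology $3$-spheres and the Magnus kernel]{A construction of integral homology $3$-spheres by the Magnus kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work of Morita, Pitsch and Faes shows that the fourth Johnson subgroup provides a gluing map for every integral homology $3$-sphere. We turn to the kernel of the Magnus representation, which contains no term of the Johnson filtration, and prove that it provides a gluing map for every homology sphere of Casson invariant zero. More generally, $Y_{2c-1}$-equivalent homology spheres have gluing maps that act in the same way on $\pi/\Gamma_c\pi'$, where $\pi$ is the surface group. The depth $2c-1$ is optimal for $c\geq 3$. These results follow from a finiteness theorem: for every tree $T$, surgery along claspers of shape $T$ generates an equivalence relation on homology spheres that is determined by finitely many finite type invariants.
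\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,1}$ be the complement of an open disk in the genus $g$ Heegaard surface of $\Sp$, and let $\M_{g,1}$ be its mapping class group relative to the boundary. Regluing the two handlebodies by $\phi\in\M_{g,1}$ gives a closed oriented $3$-manifold $\Sp_\phi$. By Singer's theorem \cite{Singer}, two mapping classes give the same manifold exactly when, after stabilization, they lie in the same double coset of the two handlebody groups $\mathcal A_{g,1}$ and $\mathcal B_{g,1}$. The elements of the Torelli groups $\T_{g,1}$ give the set $\HS$ of integral homology $3$-spheres \cite{Morita1}, which we simply call homology spheres.

One would like to know how much of $\Sp_\phi$ is remembered by the image of $\phi$ in a given quotient of the Torelli group. Let $N_g\subset\T_{g,1}$ be normal subgroups of $\M_{g,1}$ with $N_g\subset N_{g+1}$. Two homology spheres are \emph{$N$-equivalent} if they can be written as $\Sp_\phi$ and $\Sp_{\psi\phi}$, with $\phi\in\T_{g,1}$ and $\psi\in N_g$ for some $g$.

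Two filtrations have been studied from this point of view. The first is the lower central series $\T_{g,1}(k)$ of the Torelli group. It defines the $Y_k$-equivalence of Goussarov \cite{Goussarov} and Habiro \cite{Habiro}, which is classified by the finite type invariants of degree less than $k$. For instance, $Y_3$-equivalence is classified by the Casson invariant $\lambda$.

The second is the Johnson filtration. Write $\pi=\pi_1(\Sigma_{g,1})$ and let $\Gamma_k$ denote the lower central series, with $\Gamma_1\pi=\pi$. Then $\M_{g,1}(k)$ is the kernel of the action on $\pi/\Gamma_{k+1}\pi$. All homology spheres are $\M(k)$-equivalent for $k=2$ by Morita \cite{Morita1}, for $k=3$ by Pitsch \cite{Pitsch} and for $k=4$ by Faes \cite{Faes}. Riba \cite{Riba} described the resulting equivalence relation on $\M_{g,1}(4)$, and Pitsch and Riba \cite{PR} showed that $\M_{g,1}(5)$ no longer produces all homology spheres. By theorems of Hain \cite{Hain} and of Naef and Willwacher \cite{NW}, the two filtrations agree stably and rationally, apart from the contribution of the Casson invariant.

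All these subgroups have nilpotent quotient in $\T_{g,1}$, and they are handled by going through finitely many graded quotients. This method does not reach the Magnus representation $\T_{g,1}\to GL_{2g}(\Z[H_1(\Sigma_{g,1})])$, which records the action on the metabelian group $\pi/\pi''$. Its kernel $\Mag_{g,1}$ is nontrivial by Suzuki \cite{Suzuki} and infinitely generated by Church and Farb \cite{CF}. Its image contains free groups of rank two \cite{CP}, so $\Mag_{g,1}$ contains no term of either filtration. The Magnus kernel is the term $c=2$ of the \emph{Magnus filtration}, introduced by McNeill \cite{McNeill}:
\[
\Mag_{g,1}(c)=\ker\big(\M_{g,1}\longrightarrow \operatorname{Aut}(\pi/\Gamma_c\pi')\big)\subset\M_{g,1}(2c-1).
\]

Our goal is to determine which homology spheres are related by these much smaller groups. The difficulty is one of termination. A graded computation can remove the leading term of a gluing map, but it leaves an error of higher degree, and no degree is high enough to put that error in $\Mag_{g,1}$. We therefore work with identities between clasper surgeries that hold exactly, and we measure progress by the shape of a clasper instead of its degree.

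Given a uni-trivalent tree $T$ with at least one trivalent vertex, call \emph{$T$-equivalence} the equivalence relation on $\HS$ generated by surgeries along tree claspers of shape $T$. Our first result says that none of these relations goes beyond finite type invariants.

\begin{theorem}\label{thm:trees}
For every tree $T$ there is an integer $k$ such that any two $Y_k$-equivalent homology spheres are $T$-equivalent. In particular, the $T$-equivalence classes form a finitely generated abelian group under connected sum.
\end{theorem}

This applies in particular to the symmetric trees, which correspond to the derived series. The situation for knots is very different. There, as Conant and Teichner \cite{CT1} explain, surgery along symmetric trees preserves Blanchfield forms and, at greater heights, the signatures of Cochran, Orr and Teichner \cite{COT}. By Theorem \ref{thm:trees}, no such theory exists for homology spheres.

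For one family of trees we find the exact depth. A \emph{cherry} is a trivalent vertex adjacent to exactly two leaves.

\begin{proposition}\label{prop:cherries}
Let $c\geq 2$. Two homology spheres are $Y_{2c-1}$-equivalent if and only if they are related by a sequence of surgeries along tree claspers with at least $c+1$ cherries.
\end{proposition}

For $c=2$ this says that the Casson invariant classifies homology spheres up to Borromean surgeries whose three leaves bound disjoint genus one surfaces in the complement of the $Y$-graph. It can be compared with the theorem of Naik and Stanford \cite{NS} that doubled-delta moves generate the $S$-equivalence of knots.

From Proposition \ref{prop:cherries} we obtain the main result. Degrees of finite type invariants are counted as in \cite{Habiro}, so that $\lambda$ has degree $2$.

\begin{theorem}\label{thm:main}
Let $c\geq 2$ and let $M$, $M'$ be homology spheres.
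\begin{enumerate}[i)]
\item If $M$ and $M'$ are $Y_{2c-1}$-equivalent, then they are $\Mag(c)$-equivalent.
\item If $M$ and $M'$ are $\Mag(c)$-equivalent and $\lambda(M)=\lambda(M')$, then they have the same rational finite type invariants of degree at most $2c-2$.
\end{enumerate}
\end{theorem}

The substance is in part i). Part ii) is a short consequence of \cite{Hain,NW}, and we include it because it shows that $2c-1$ cannot be lowered when $c\geq3$. For $c=2$ we get a complete answer in terms of the Casson invariant. Let $m\geq 0$ generate the group of values of $\psi\mapsto\lambda(\Sp_\psi)$ on $\bigcup_g\Mag_{g,1}$.

\begin{corollary}\label{cor:casson}
Two homology spheres have gluing maps with the same Magnus matrix if and only if their Casson invariants agree modulo $m$. The map $\psi\mapsto \Sp_\psi$ induces a bijection
\[
\lim_{g\to\infty}\mathcal A_{g,1}\backslash\Mag_{g,1}/\mathcal B_{g,1}\longrightarrow\{M\in\HS\mid \lambda(M)\in m\Z\}.
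\]
In particular, every homology sphere of Casson invariant zero has a gluing map in the Magnus kernel.
\end{corollary}

Thus any invariant of homology spheres that can be computed from the Magnus matrix of a gluing map is a function of $\lambda$. We do not determine $m$, and we do not exclude $m=0$. Finally, even the derived series of the Magnus subgroups gives nothing beyond finite type invariants.

\begin{corollary}\label{cor:derived}
For all $c\geq 2$ and $n\geq 0$ there is an integer $k$ such that $Y_k$-equivalent homology spheres are $N$-equivalent, where $N_g$ is the $n$-th derived subgroup of $\Mag_{g,1}(c)$.
\end{corollary}

{\bf Plan of this paper.} Section 2 collects the facts that we need on regluing, claspers and Jacobi diagrams. In Section 3 we give rules for modifying a tree clasper while keeping track of the linking numbers of its leaves, and we prove Theorem \ref{thm:trees}. In Section 4 we prove Proposition \ref{prop:cherries}, realize claspers with many cherries in the Magnus filtration, and deduce Theorem \ref{thm:main} and its corollaries.

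\section{Preliminary results}

\subsection{Regluing along surfaces}
Let $S\subset M$ be a compact cooriented surface and let $f$ be a mapping class of $S$ relative to its boundary. We write $M_{S,f}$ for the result of cutting $M$ along $S$ and regluing by $f$. Regluing by a product amounts to regluing along parallel copies of $S$, with the factors read from top to bottom. Reversing the coorientation replaces $f$ by $f^{-1}$. The following lemma is standard; compare \cite[Sec.~2]{MM}.

\begin{lemma}\label{lem:heegaard}
Let $(N_g)$ be as in the introduction. Then $N$-equivalence is the equivalence relation on $\HS$ generated by regluing along embedded copies of $\Sigma_{h,1}$ by elements of $N_h$, for all $h$.
\end{lemma}

\begin{proof}
Let $M=\Sp_\phi$. An embedded copy of $\Sigma_{h,1}$ lies in some Heegaard surface of $M$. So the reglued manifold is $\Sp_{\psi\phi'}$, where $M=\Sp_{\phi'}$ and $\psi\in N_g$ for some $g$. After stabilization $\phi'=a\phi b$ with $a\in\mathcal A_{g,1}$ and $b\in\mathcal B_{g,1}$. The reglued manifold is then $\Sp_{(a^{-1}\psi a)\phi}$, and $a^{-1}\psi a\in N_g$. This step can be repeated. The converse is clear.
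\end{proof}

\subsection{Tree claspers and gropes}
A \emph{tree} has vertices of valence one, called \emph{leaves}, and of valence three, called \emph{nodes}. Its \emph{degree} is its number of nodes. A \emph{branch} is a rooted tree: it is either a leaf or an unordered pair $[u,v]$ of branches joined at a node. A branch of degree $r$ has $r+1$ leaves. Joining the roots of two branches $R$ and $w$ gives a tree $\langle R,w\rangle$. Note that $\langle R,[u,w]\rangle=\langle[R,u],w\rangle$.

A \emph{tree clasper} of shape $T$ in $M$ is an embedded surface made of a disk for each node, a band for each edge and an annulus for each leaf. We regard its leaves as framed knots, and we allow half twists in its edges. Surgery along a clasper $C$ gives a manifold $M_C$. A clasper of degree $1$ is a \emph{$Y$-graph}, and a clasper of degree $0$ is a \emph{basic clasper}. We use the following facts from \cite{Habiro,GGP,CT1,CST}.

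\smallskip
\textbf{(C1)} Surgery along a tree clasper of positive degree takes homology spheres to homology spheres, and it preserves the linking numbers of curves disjoint from the clasper. It does not change the manifold if some leaf bounds a disk that induces its framing and misses the rest of the clasper.

\smallskip
\textbf{(C2)} An edge can be cut by inserting a \emph{Hopf pair}. This is a pair of $0$-framed leaves that form a small Hopf link, with disks meeting no other part of the clasper. The result of the surgery is unchanged (Habiro's move 2).

\smallskip
\textbf{(C3)} Let $F$ be an embedded surface of genus one with one boundary component, and let $\alpha,\beta\subset F$ be simple curves meeting once. Suppose that a leaf is a collar of $\partial F$ and that $F$ misses the rest of the clasper. Then this leaf can be replaced by a node with two leaves $\alpha^+$ and $\beta^-$, the push-offs to opposite sides with the surface framings. Every node with two leaves arises in this way (Habiro's move 10).

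Choose a leaf $\ell$ of a tree clasper $C$ as root and apply this move repeatedly. Then $C$ becomes a basic clasper with leaves $\ell$ and $\kappa$, where $\kappa$ bounds an embedded \emph{grope} $G$ in a thin neighborhood of $C$. The grope has one genus one stage for each node, and each stage carries a pair of curves $\alpha,\beta$. Each of these curves either bounds a further stage, attached from the positive side for $\alpha$ and from the negative side for $\beta$, or is a \emph{tip}. The leaves of $C$ other than $\ell$ are the push-offs of the tips. Conversely, every such configuration comes from a tree clasper, and the surgery depends only on the basic clasper.

\smallskip
\textbf{(C4)} As a surface, a basic clasper is a pair of pants. Surgery along it is the regluing along this pair of pants by $(t_\gamma t_0^{-1}t_1^{-1})^{\epsilon}$. Here $t_0$ and $t_1$ are the Dehn twists along the two leaves, and $t_\gamma$ is the twist along the outer boundary. Indeed, when the leaves are meridians of two parallel strands, both operations insert a clasp. Depending on conventions, a half twist must first be added to the edge. Neither this half twist nor the sign $\epsilon$ will matter.

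\smallskip
\textbf{(C5)} Let $T_1,T_2,T_3$ be the three trees of an IHX relation, and let $C_1\subset M$ have shape $T_1$. There are claspers $C_2$ and $C_3$ of shapes $T_2$ and $T_3$ in a regular neighborhood of $C_1$, whose leaves are parallel copies of the corresponding leaves of $C_1$, such that $M_{C_1\cup C_2\cup C_3}\cong M$. This is the $3$-dimensional Jacobi relation for claspers of Conant, Schneiderman and Teichner \cite[Sec.~1.2]{CST}.

\subsection{Jacobi diagrams and the $Y$-filtration}\label{sec:Y}
Surgeries along tree claspers of degree at least $k$ generate $Y_k$-equivalence. Let $Y_k\HS$ be the set of homology spheres that are $Y_k$-equivalent to $\Sp$. Let $\mathcal D_k$ be the abelian group generated by the connected vertex-oriented trivalent graphs with $k$ vertices, modulo the AS and IHX relations and the graphs with a looped edge. It is zero for $k$ odd. The following results are due to Goussarov and Habiro \cite{Goussarov,Habiro}; see also \cite{GGP,HM,MM}.

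\smallskip
\textbf{(Y1)} Under connected sum, $\HS/Y_k$ is a finitely generated abelian group.

\smallskip
\textbf{(Y2)} For $k\geq 2$, surgery along graph claspers in $\Sp$ defines a surjective homomorphism $\mathcal D_k\to Y_k\HS/Y_{k+1}$.

\smallskip
\textbf{(Y3)} Two homology spheres are $Y_3$-equivalent if and only if they have the same Casson invariant.

\smallskip
We also need two standard consequences of AS and IHX, both valid over $\Z$. First, a subdiagram attached to the rest of a graph by exactly two edges can be \emph{slid} across an adjacent trivalent vertex, from one edge at that vertex to another. Second, a graph vanishes if it has a loop joined by an edge to another trivalent vertex.

Two oriented knots in $\Sp$ are \emph{grope cobordant of class $n$} if they are joined by a chain of knots of the following kind: of two consecutive knots, one is a band sum of the other with the boundary of a grope. The grope must have at least $n-1$ stages, all of genus one, and must miss that other knot and the band \cite{CT1}. Let $G_n$ be the set of knots that are grope cobordant of class $n$ to the unknot. We use two results of Conant and Teichner \cite{CT1,CT2}; see also \cite[Sec.~1.3]{CST}.
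\begin{itemize}
\item The set $G_3$ consists of the knots of Arf invariant zero.
\item For $r\geq 2$, consider surgery on the unknot along connected graph claspers with $r$ nodes whose leaves are meridians. It defines a homomorphism to $G_{r+1}/G_{r+2}$ from the group of connected uni-trivalent graphs with $r$ trivalent vertices and at least one leg, modulo AS and IHX. A half twist in an edge changes the sign.
\end{itemize}

\begin{lemma}\label{lem:oneleg}
Let $K$ be obtained from the unknot by surgery along a connected graph clasper with $r$ nodes and a single leaf, which is a meridian. Then $K\in G_{r+2}$.
\end{lemma}

\begin{proof}
The integer $r$ is odd. If $r=1$, then $K$ has a genus one Seifert surface with a symplectic basis of $0$-framed curves, so its Arf invariant is zero. If $r\geq3$, let $v$ be the node next to the leaf. The other nodes form a subdiagram attached by two edges, which we slide across $v$ onto the edge of the leaf. The new graph has a loop at $v$, joined by an edge to another node. Hence it vanishes.
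\end{proof}

\section{Surgery along claspers of a given shape}

Throughout this section $\sim$ is an arbitrary equivalence relation on $\HS$, and all claspers lie in homology spheres. A tree clasper $C\subset M$ of positive degree is \emph{negligible} if $M_C\sim M$.

A \emph{weight} on a tree $T$ assigns a non-negative integer $\Lambda(x,y)$ to each unordered pair of distinct leaves. The weight of a clasper is given by $\Lambda(x,y)=|\lk(x,y)|$. It does not record the framings. We say that $x$ is \emph{linked} to $y$ if $\Lambda(x,y)\neq0$, and that $x$ is \emph{free} if it is linked to no leaf. A weight is \emph{simple} if $\sum_y\Lambda(x,y)\leq1$ for every $x$.

The pair $(T,\Lambda)$ is negligible if every clasper with this shape and weight, in every homology sphere, is negligible. The tree $T$ is negligible if $(T,\Lambda)$ is negligible for all $\Lambda$. A set of trees is negligible if all its members are.

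\subsection{Elementary reductions}
The first lemma is a form of Habiro's zip construction \cite{Habiro}. We derive it from the lantern relation, in order to control what happens outside the clasper.

\begin{lemma}\label{lem:cut}
Let $C\subset M$ be a tree clasper of positive degree and let $\ell$ be a leaf. Let $P$ be a pair of pants that meets $C$ exactly in $\ell$, and in which $\ell$ is a collar of the boundary component where the edge is attached. Let $\ell_1,\ell_2$ be the other boundary components of $P$. Let $C_i$ be obtained from $C$ by replacing $\ell$ with a collar of $\ell_i$ and prolonging the edge inside $P$.

Then $M_C$ is obtained from $M_{C_1}$ by surgery along a clasper $C_2'$ with the same shape and weight as $C_2$. Moreover, if $\ell_2$ bounds a surface or a grope that extends $P$ and otherwise misses $C\cup P$, then the corresponding leaf of $C_2'$ bounds a copy of it that misses the rest of $C_2'$.
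\end{lemma}

\begin{proof}
Take $\ell$ as root in (C3). We get a basic clasper with leaves $\ell$ and $\kappa$, and a grope $G$ bounded by $\kappa$ and disjoint from $P$. The union $Q$ of $\kappa$, the edge and $P$ is a disk with three holes. We number them $0,1,2$, for $\kappa,\ell_1,\ell_2$. The lantern relation gives
\[
t_{012}\,t_0^{-1}t_{12}^{-1}=(t_{01}t_0^{-1}t_1^{-1})\,(t_{02}t_0^{-1}t_2^{-1}),
\]
up to the order of the two factors, where $t_I$ is the twist along a curve enclosing the holes in $I$.

By (C4), the $\epsilon$-th power of the left side gives the surgery along $C$, and that of the factor $t_{01}t_0^{-1}t_1^{-1}$ gives the surgery along $C_1$. The manifold $M_{C_1}$ contains a copy of $Q$ whose complement is $M\setminus Q$. The remaining factor gives a surgery along a basic clasper in this copy, with leaves $\kappa$ and $\ell_2$.

The grope $G$ meets $Q$ only along the boundary of $Q$, and the same holds for a surface or grope bounded by $\ell_2$. So both are still present in $M_{C_1}$. By (C3), the basic clasper and $G$ define $C_2'$. Its leaves are $\ell_2$ and the push-offs of the tips of $G$.

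Finally, the surgery along $C_1$ is also a surgery along a $Y$-graph in a thin neighborhood of the union of $Q$ and the bottom stage of $G$. After pushing $\ell_2$ off $Q$, the leaves of $C_2'$ miss this neighborhood. By (C1) their linking numbers are the same as in $M$.
\end{proof}

\begin{lemma}\label{lem:rules}
A pair $(T,\Lambda)$ of positive degree is negligible in each of the following cases.
\begin{enumerate}[i)]
\item \emph{(Pruning.)} A negligible pair of positive degree is obtained from $(T,\Lambda)$ by replacing a branch of positive degree with a free leaf.
\item \emph{(Splitting.)} The pair $(T,\Lambda')$ is negligible for every simple weight $\Lambda'\leq\Lambda$.
\item \emph{(IHX.)} The trees $T,T_2,T_3$ form an IHX relation, and $(T_2,\Lambda)$ and $(T_3,\Lambda)$ are negligible.
\item \emph{(Growing.)} The degree of $T$ is at least $2$, a leaf $z$ is free, and the tree $T^+$ obtained by replacing $z$ with a node carrying two leaves is negligible.
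\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subset M$ be a clasper with shape $T$ and weight $\Lambda$.

\textbf{i)} Choose a root outside the branch, and forget the stages of the grope that belong to the branch. The surgery is unchanged. The new leaf bounds a forgotten stage, which misses the other leaves. So the new leaf is free.

\textbf{ii)} We use induction on the sum of the values of $\Lambda$. Suppose that $\sum_y\Lambda(\ell,y)\geq2$, and let $y$ be linked to $\ell$. Attach a band to the inner boundary of $\ell$ so as to form a pair of pants in which $\ell_1$ is a meridian of $y$, with the sign of $\lk(\ell,y)$. The claspers $C_1$ and $C_2'$ of Lemma \ref{lem:cut} both have weights that are at most $\Lambda$ and have smaller sum.

\textbf{iii)} By (C1), the claspers $C_2\subset M_C$ and $C_3\subset M_{C\cup C_2}$ of (C5) have weight $\Lambda$. Hence $M_C\sim M_{C\cup C_2}\sim M_{C\cup C_2\cup C_3}=M$.

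\textbf{iv)} We first make the framing of $z$ zero. The node of $z$ is adjacent to another node. So we can choose the root in such a way that, on the corresponding stage of the grope, one curve is the tip that gives $z$ and the other curve bounds a further stage. By symmetry we may call them $\alpha$ and $\beta$ respectively, so that $z=\alpha^+$.

The stage bounded by $\beta$ misses $\alpha^+$, $\beta^+$ and all the other leaves. Thus $\beta$ has linking number zero with all of them, and consequently $\lk(\alpha,\beta^+)=\pm1$. Replace the tip $\alpha$ by $t_\beta^n(\alpha)$. This changes neither the basic clasper nor the weight, and it changes the framing of $z$ by $\pm n$. So we may assume that this framing is zero.

Let $V$ be a regular neighborhood of $C$. It is a handlebody, and the leaves form a basis of $H_1(V)$. A parallel of $z$ on $\partial V$ has linking number zero with every leaf, including $z$. Since $M$ is a homology sphere, this parallel is null-homologous in the exterior of $V$. Hence $z$ bounds a connected oriented surface $E$ that induces its framing and misses the rest of $C$.

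We show by induction on the genus of $E$ that any clasper of shape $T$ with such a surface is negligible. In genus $0$ this is (C1). In genus $1$, by (C3), the surgery is along a clasper of shape $T^+$. In higher genus, choose a pair of pants in $E$ that contains $\partial E$ and cuts off two surfaces of smaller genus, and apply Lemma \ref{lem:cut}.
\end{proof}

\subsection{Isolated branches}
A branch $h$ of a weighted tree is \emph{isolated} if no leaf of $h$ is linked to a leaf outside $h$. The next lemma extends the growing rule from free leaves to isolated branches.

\begin{lemma}\label{lem:isolated}
Let $h$ be an isolated branch of degree $r$ in $(T,\Lambda)$, with at least two nodes outside $h$. Suppose that every tree obtained from $T$ by replacing $h$ with a branch of degree $r+1$ is negligible. Then $(T,\Lambda)$ is negligible.
\end{lemma}

\begin{proof}
By the growing rule, any clasper of shape $T$ with a free leaf in $h$ is negligible. This settles the case $r=0$. By the splitting rule, we may assume that $\Lambda$ is simple and that no leaf of $h$ is free. The leaves of $h$ are then matched in pairs, with linking numbers $\pm1$. Let $C\subset M$ be such a clasper.

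\smallskip
\textbf{Moving the branch into a ball.} The nodes and edges of $h$ form a disk. Choose a ball $B$ around this disk that meets $C$ only in the disk, in a short arc of each leaf of $h$, and in a piece of the edge that attaches $h$.

Let $x,y$ be a matched pair of leaves. Apply Lemma \ref{lem:cut} to $x$, using a band inside $B$, so that $\ell_1$ is a small $0$-framed meridian $x_0$ of the arc of $y$, with the sign of $\lk(x,y)$. Then $\ell_2$ is free, so $C_2'$ is negligible. We may therefore replace $x$ by $x_0$.

Now apply Lemma \ref{lem:cut} to $y$, closing up its short arc inside $B$ to a $0$-framed meridian $y_0$ of $x_0$. Again $\ell_2$ is free, and we may replace $y$ by $y_0$. At this point $x_0,y_0$ is a Hopf pair inside $B$. We repeat this for every matched pair.

Next, use (C3) to replace $h$ by a single leaf. This leaf is a $0$-framed knot $K\subset B$. The knot $K$ is obtained from the unknot by surgery along the clasper made of $h$ and a meridian. By (C2), that clasper is a connected graph clasper with $r$ nodes and a single leaf. Hence $K\in G_{r+2}$ by Lemma \ref{lem:oneleg}.

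\smallskip
\textbf{Untying the leaf.} For a knot $J$, let $C(J)$ be the clasper obtained by replacing $K$ with a $0$-framed copy of $J$ in $B$. Suppose that $J'$ is a band sum of $J$ and $\partial G$, where $G$ is a grope with at least $r+1$ stages that misses $J$ and the band. We can place this configuration in $B$, away from the edge of the leaf.

Since $\lk(J,\partial G)=0$, there is a pair of pants with boundary $J'\cup J\cup\partial G$ that induces the zero framing on all three knots. Apply Lemma \ref{lem:cut} to $C(J')$, with $\ell_1=J$ and $\ell_2=\partial G$. The corresponding leaf of $C_2'$ bounds a copy of $G$. By (C3), surgery along $C_2'$ is then a surgery along a clasper whose shape is $T$ with $h$ replaced by a branch of degree at least $r+1$. After pruning, this clasper is negligible by hypothesis.

Thus $M_{C(J')}\sim M_{C(J)}$. Following a chain from $K$ to the unknot $U$, and using (C1), we get $M_{C(K)}\sim M_{C(U)}=M$.
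\end{proof}

\subsection{From large trees to a given tree}
For branches $h_1,\dots,h_L,z$ we write
\[
[h_1,\dots,h_L;z]=[h_1,[h_2,\dots,[h_L,z]\cdots]],
\]
and we call $h_1,\dots,h_L$ the \emph{hairs}. Given a branch $R$, let $\mathcal C(R;r_1,\dots,r_L)$ be the set of trees $\langle R,[h_1,\dots,h_L;z]\rangle$ with $\deg h_i\geq r_i$ and $z$ arbitrary. In such a list, $r^{L}$ stands for $L$ consecutive entries equal to $r$. By pruning, this set is negligible as soon as its members with $\deg h_i=r_i$ and $\deg z=0$ are.

The IHX relation will be used in the following form. The three branches
\begin{equation}\label{eq:jacobi}
[u,[v,z]],\qquad [v,[u,z]],\qquad [[u,v],z]
\end{equation}
form an IHX relation. So two consecutive hairs can be exchanged, at the cost of a tree in which they are merged into one larger hair.

\begin{lemma}\label{lem:onestep}
Let $R$ be a branch with at most $b$ leaves, let $r\geq0$ and $L'\geq1$, and put $L=2L'+b+r+2$. If $\mathcal C(R;r+1,r^{L'})$ is negligible, then so is $\mathcal C(R;r^{L})$.
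\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[$(*)$] A tree $\langle R,[h_1,\dots,h_N;z]\rangle$ is negligible if all its hairs have degree at least $r$, and some hair $h_i$ with $i\leq N-L'$ has degree at least $r+1$.
\end{itemize}
For $i=1$ this is the hypothesis. For $i>1$, apply \eqref{eq:jacobi} to $h_{i-1}$ and $h_i$. Each of the other two trees has a hair of degree at least $r+1$ in position $i-1$, followed by at least $L'$ hairs. So $(*)$ follows by induction on $i$.

Now consider a tree in $\mathcal C(R;r^L)$. By pruning and splitting, we may assume that its $L$ hairs have degree exactly $r$ and that its weight is simple. Merging two consecutive hairs among the first $L-L'$ produces a hair of degree $2r+1$, and hence a negligible tree by $(*)$. By the IHX rule we may therefore permute these $L-L'=L'+b+r+2$ hairs at will, without changing the weight.

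At most $b$ of these hairs are linked to $R$. Choose one, $h$, that is not. Since $h$ has $r+1$ leaves, at most $r+1$ other hairs are linked to it. So among the first $L-L'$ hairs there are $L'$ others that are not linked to $h$. Put $h$ in the first position and these $L'$ hairs right after it, and prune all that follows to a free leaf.

In the resulting tree the branch $h$ is isolated. Replacing it by any branch of degree $r+1$ gives a member of $\mathcal C(R;r+1,r^{L'})$. We conclude by Lemma \ref{lem:isolated}.
\end{proof}

\begin{lemma}\label{lem:manyhairs}
For all $b$, $r$ and $s\geq1$ there is an integer $L$ with the following property. If $R$ has at most $b$ leaves and $\mathcal C(R;r^s)$ is negligible, then $\mathcal C(R;0^L)$ is negligible.
\end{lemma}

\begin{proof}
Suppose that $\mathcal C(R;(r+1)^s,r^{L'})$ is negligible, where $s,L'\geq1$. Take branches $h_1,\dots,h_{s-1}$ of degree exactly $r+1$, and absorb them into $R$ by setting
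\[
R'=[\cdots[[R,h_1],h_2],\dots,h_{s-1}].
\]
Then $R'$ has at most $b+(s-1)(r+2)$ leaves, and $\mathcal C(R';r+1,r^{L'})$ is negligible. By Lemma \ref{lem:onestep}, $\mathcal C(R';r^{L''})$ is negligible, where $L''$ depends only on $b,r,s,L'$. As the $h_i$ are arbitrary, $\mathcal C(R;(r+1)^{s-1},r^{L''})$ is negligible.

Repeating this $s$ times shows that, if $\mathcal C(R;(r+1)^s)$ is negligible, then so is $\mathcal C(R;r^{s'})$, for some $s'$ depending only on $b,r,s$. The lemma follows by induction on $r$.
\end{proof}

\begin{lemma}\label{lem:branching}
For all $b$ and $n$ there is an integer $N\geq \max(n,1)$ with the following property. Suppose that $R$ has at most $b$ leaves, and that $\langle R,[u,v]\rangle$ is negligible whenever $\deg u\geq n$ and $\deg v\geq n$. Then $\langle R,w\rangle$ is negligible whenever $\deg w\geq N$.
\end{lemma}

\begin{proof}
The set $\mathcal C(R;n^{n+1})$ is negligible, as we see by taking $u=h_1$ and $v=[h_2,\dots,h_{n+1};z]$. By Lemma \ref{lem:manyhairs}, so is $\mathcal C(R;0^L)$ for some $L$ depending only on $b$ and $n$. A branch of degree at least $2^L$ contains a path of $L$ nodes starting at its root, so it has the form $[h_1,\dots,h_L;z]$. We take $N=\max(n,2^L)$.
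\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Let $\sim$ be $T$-equivalence. Choose a leaf $\rho$ and write $T=\langle\rho,t_0\rangle$. For a branch $t$, let $\mathcal F(t,n)$ be the set of trees obtained from $\langle\rho,t\rangle$ by replacing each leaf of $t$ with a branch of degree at least $n$. By pruning, $\mathcal F(t_0,0)$ is negligible.

Suppose that $\mathcal F(t,n)$ is negligible and that $\deg t\geq1$. Let $t'$ be obtained from $t$ by replacing a node carrying two leaves with a single leaf $x$. Let $N$ be given by Lemma \ref{lem:branching} for this $n$ and for $b=1+(n+1)\deg t$. We claim that $\mathcal F(t',N)$ is negligible.

Take a member of this set, and prune the branches substituted for the leaves other than $x$ to degree exactly $n$. We get a tree $\langle R,w\rangle$, where $w$ is the branch substituted for $x$ and $R$ has at most $b$ leaves. The trees $\langle R,[u,v]\rangle$ with $\deg u,\deg v\geq n$ belong to $\mathcal F(t,n)$. So the claim follows from Lemma \ref{lem:branching}.

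After $\deg T$ steps, the branch has become a single leaf. We obtain an integer $k$ such that every tree of degree at least $k$ is negligible. In other words, $Y_k$-equivalence implies $T$-equivalence. Since $T$-equivalence is compatible with connected sum, its classes form a quotient of the finitely generated abelian group $\HS/Y_k$.
\end{proof}

\section{The Magnus filtration}

\subsection{Claspers with many cherries}
Theorem \ref{thm:trees} leaves only finitely many graded quotients to examine. To treat them we adapt the usual reduction of Jacobi diagrams on a circle to trees, with a cycle of the graph in the role of the circle.

\begin{lemma}\label{lem:halin}
For $n\geq2$, the group $\mathcal D_{2n}$ is generated by the graphs that have a cycle $Z$ such that deleting the edges of $Z$ leaves a tree. Such a cycle has $n+1$ vertices.
\end{lemma}

\begin{proof}
Take a connected trivalent graph and an embedded cycle $Z$ in it. Let $D$ be the uni-trivalent graph left by deleting the edges of $Z$. We may always assume that there is no looped edge.

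\smallskip
\textbf{Making $D$ connected.} Suppose that $D$ has several components. Consider two consecutive vertices of $Z$ that lie in different components. The IHX relation on the edge between them exchanges them, at the cost of a graph in which their components are joined. So, modulo graphs where $D$ has fewer components, we may assume that the vertices of $Z$ in one component $D_1$ are consecutive.

Then $D_1$ and the arc of $Z$ through these vertices form a subdiagram attached by two edges. Slide it across the next vertex of $Z$, onto the edge of $D$ at that vertex. The rest of $Z$ closes up to a cycle whose complement has one component fewer. By induction, we may assume that $D$ is connected.

\smallskip
\textbf{Making $D$ a tree.} Suppose that $D$ contains a cycle $Z_1$, and choose a shortest path from $Z$ to $Z_1$. If the path has more than one edge, apply the IHX relation to its last edge. In both new graphs, $D$ is connected with the same first Betti number, and it has a cycle closer to $Z$.

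If the path is a single edge, apply the IHX relation to that edge. In both new graphs, $Z_1$ is cut open and its two ends are attached to $Z$. So $D$ remains connected and its first Betti number drops. By induction, we may assume that $D$ is a tree.

\smallskip
A uni-trivalent tree with $2n$ vertices has $n+1$ univalent vertices, and these are the vertices of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cherries}]
Let $\approx$ be the equivalence relation generated by surgeries along tree claspers with at least $c+1$ cherries. Such a tree has degree at least $2c$, so $\approx$ implies $Y_{2c-1}$-equivalence.

For the converse, apply Theorem \ref{thm:trees} to a tree with $c+1$ cherries. We get that $\HS/{\approx}$ is a quotient of the group $\HS/Y_k$ for some $k\geq2c$. Let $I_j$ be the image of $Y_j\HS$ in $\HS/{\approx}$, so that $I_k=0$. We show that $I_j=I_{j+1}$ for all $j\geq 2c-1$.

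For $j$ odd this follows from (Y2), because $\mathcal D_j=0$. For $j=2n\geq2c$, the group $Y_j\HS/Y_{j+1}$ is generated by the surgeries along the graphs of Lemma \ref{lem:halin}. Cut all the edges of the cycle $Z$ by Hopf pairs. The result is a tree clasper in which the $n+1\geq c+1$ vertices of $Z$ are cherries. So these generators are trivial in $\HS/{\approx}$.

Hence $I_{2c-1}=0$, that is, $Y_{2c-1}$-equivalence implies $\approx$.
\end{proof}

This proof only uses Lemma \ref{lem:manyhairs} for the set $\mathcal C(\rho;1^{c+1})$, and hence Lemma \ref{lem:isolated} for $r=0$. So Proposition \ref{prop:cherries} and Theorem \ref{thm:main} do not depend on the results about knots in Section \ref{sec:Y}.

\subsection{Brunnian mapping classes}
A mapping class of a surface is \emph{Brunnian} for a collection of boundary components if it becomes trivial when any one of them is capped with a disk. The following lemma is a variant of the constructions of Church and Farb \cite{CF} and of McNeill \cite{McNeill}.

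\begin{lemma}\label{lem:brunnian}
Let $S\subset\Sigma_{h,1}$ be a compact connected subsurface. Let $\ell_1,\dots,\ell_{c+1}$ be boundary components of $S$ that are null-homologous in $\Sigma_{h,1}$, and suppose that $S$ has at least one further boundary component. If a mapping class $f$ of $S$ is Brunnian for $\ell_1,\dots,\ell_{c+1}$, then its extension by the identity belongs to $\Mag_{h,1}(c)$.
\end{lemma}

\begin{proof}
Choose a base point on a further boundary component. The loops $x_i$ around the $\ell_i$ are part of a basis of the free group $\pi_1(S)$. Their normal closure $W$ is free on the elements $wx_iw^{-1}$, where $w$ runs over the subgroup generated by the remaining basis elements. Give such a generator the color $i$. On $W$, capping $\ell_i$ amounts to killing the generators of color $i$.

Let $\gamma$ be a path in $S$ from the base point to $\partial S$. The loop $f(\gamma)\gamma^{-1}$ is killed by capping any $\ell_i$ on which $\gamma$ does not end, and there are at least $c$ such indices $i$. So this loop lies in $W$, and every nonconstant monomial of its Magnus expansion involves at least $c$ colors. By Magnus's theorem it lies in $\Gamma_cW$.

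The image of $W$ in $\pi=\pi_1(\Sigma_{h,1})$ is contained in $\pi'$. Hence $f$ fixes $\gamma$ modulo the normal subgroup $\Gamma_c\pi'$. Every loop in $\Sigma_{h,1}$ is homotopic to a product of such paths, their inverses, and paths fixed by $f$. The lemma follows.
\end{proof}

We now realize tree claspers by Brunnian mapping classes. The idea is the usual one that relates claspers to commutators \cite{Habiro,Massuyeau}, with the added requirement that the leaves be boundary components of the surface.

We start with a $Y$-graph. View its regular neighborhood as the exterior of three strands in a ball, so that its leaves are meridians. Surgery along it is then a $\Delta$-move on these strands \cite{Matveev,Habiro}. In braid form, this move exchanges $\sigma_1\sigma_2^{-1}\sigma_1$ and $\sigma_2\sigma_1^{-1}\sigma_2$. So it inserts a Borromean pure braid, conjugate to $(\sigma_1\sigma_2^{-1})^{\pm3}$, which becomes trivial when any strand is deleted. The core of the $Y$-graph can be drawn in the horizontal disk through the middle crossing. Therefore the surgery is a regluing, by a mapping class that is Brunnian for the three leaves, along a disk with three holes. This disk is the $Y$-graph itself with some half twists added to its edges.

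Now let $C$ be a tree clasper of positive degree, with regular neighborhood $V$. Cut each edge between two nodes by a Hopf pair, and replace each of the resulting $Y$-graphs by its disk with three holes. At each Hopf pair, flatten one crossing, so that the two annuli overlap in a square. We obtain a connected orientable surface $S(C)\subset V$. Each leaf of $C$ is a collar of a boundary component of $S(C)$, and there is at least one other boundary component.

A \emph{model} for $C$ is a mapping class $f$ of $S(C)$ that is Brunnian for the leaves of $C$ and satisfies $V_{S(C),f}\cong V_C$ relative to the boundary. We have just seen that every $Y$-graph has a model.

\begin{lemma}\label{lem:model}
Let $C_1$ and $C_2$ be obtained by cutting $C$ at an edge between two nodes. Coorient $S(C)=S(C_1)\cup S(C_2)$ so that $C_2$ passes above $C_1$ at the flattened crossing. If $f_1$ and $f_2$ are models for $C_1$ and $C_2$, then $f_1^{-1}f_2f_1f_2^{-1}$ is a model for $C$. In particular, every tree clasper of positive degree has a model.
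\end{lemma}

\begin{proof}
Capping a leaf of $C$ kills $f_1$ or $f_2$, so it kills their commutator.

Regluing by the commutator amounts to four regluings along parallel levels. From top to bottom they are along $S(C_1)$, $S(C_2)$, $S(C_1)$ and $S(C_2)$, by $f_1^{-1}$, $f_2$, $f_1$ and $f_2^{-1}$. Let $e_1\subset C_1$ and $e_2\subset C_2$ be the Hopf pair at the cut edge. A copy of $e_2$ is linked with a copy of $e_1$ only when it lies above it.

So the top copy of $e_1$ bounds a disk in $V$ that misses the three lower levels. Since $f_1$ becomes trivial when $e_1$ is capped, the top regluing can be undone by a diffeomorphism supported near the union of the top level and this disk. In the same way, the bottom regluing can be undone using a disk bounded by the bottom copy of $e_2$. The two middle regluings give the surgery along $C_1\cup C_2$. By (C2), this is the surgery along $C$.
\end{proof}

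\subsection{The equivalence relation defined by the Magnus subgroups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{i)} By Proposition \ref{prop:cherries} and Lemma \ref{lem:heegaard}, it is enough to show that surgery along a tree clasper with at least $c+1$ cherries is a regluing by an element of some $\Mag_{h,1}(c)$.

Use (C3) to replace $c+1$ cherries by leaves. We get a tree clasper $C$, of degree at least $c-1\geq1$, in which $c+1$ leaves bound disjoint genus one surfaces $F_1,\dots,F_{c+1}$ that miss the rest of $C$. Let $f$ be a model for $C$. Attach bands to the surface $S(C)\cup F_1\cup\dots\cup F_{c+1}$ to obtain an embedded copy of some $\Sigma_{h,1}$. The surgery along $C$ is the regluing along this surface by $f$. The $c+1$ chosen leaves are null-homologous in it, so $f\in\Mag_{h,1}(c)$ by Lemma \ref{lem:brunnian}.

\smallskip
\textbf{ii)} Write $M=\Sp_\phi$ and $M'=\Sp_{\psi\phi}$, with $\psi\in\Mag_{g,1}(c)\subset\M_{g,1}(2c-1)$ and $g\geq6c$. Morita's formula \cite{Morita2} gives
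\begin{equation}\label{eq:morita}
\lambda(\Sp_{\psi\phi})=\lambda(\Sp_\psi)+\lambda(\Sp_\phi)\qquad\text{for }\psi\in\M_{g,1}(2),\ \phi\in\T_{g,1}.
\end{equation}
Hence $\lambda(\Sp_\psi)=0$. For $k\leq 2c-2$, consider the natural map
\[
\big(\T_{g,1}(k)/\T_{g,1}(k+1)\big)\otimes\Q\longrightarrow\big(\M_{g,1}(k)/\M_{g,1}(k+1)\big)\otimes\Q.
\]
It is injective for $k\neq2$, by \cite[Thm.~1]{NW} and \cite{Hain}. For $k=2$ its kernel is a line on which $\lambda$ is nonzero \cite{Morita1,Hain}. By induction on $k$, some power $\psi^N$ with $N\geq1$ belongs to $\T_{g,1}(2c-1)$.

Let $v$ be a rational finite type invariant of degree at most $2c-2$. The function $\chi\mapsto v(\Sp_\chi)$ on $\T_{g,1}$ vanishes on the $(2c-1)$-th power of the augmentation ideal \cite{GGP}. So $n\mapsto v(\Sp_{\psi^n\phi})$ is a polynomial, and it is periodic of period $N$. It is therefore constant, and $v(M)=v(M')$.
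\end{proof}

For $c\geq3$ there are homology spheres in $Y_{2c-2}\HS$ that a rational finite type invariant of degree $2c-2$ distinguishes from $\Sp$ \cite{Le}. Their Casson invariant is zero by (Y3), so by part ii) they are not $\Mag(c)$-equivalent to $\Sp$. Thus the depth $2c-1$ in part i) cannot be lowered.

\begin{proof}[Proof of Corollary \ref{cor:casson}]
By \eqref{eq:morita}, the map $\psi\mapsto\lambda(\Sp_\psi)$ is a homomorphism on $\bigcup_g\Mag_{g,1}$, and the Casson invariants of $\Mag$-equivalent homology spheres agree modulo $m$.

Conversely, let $M=\Sp_\phi$ and suppose that $\lambda(M')-\lambda(M)\in m\Z$. After stabilization, there is $\psi\in\Mag_{g,1}$ with $\lambda(\Sp_{\psi\phi})=\lambda(M')$. By (Y3) and Theorem \ref{thm:main} for $c=2$, the manifolds $\Sp_{\psi\phi}$ and $M'$ are $\Mag$-equivalent. Hence so are $M$ and $M'$.

Taking $\phi=1$, and arguing as in Lemma \ref{lem:heegaard}, we see that the manifolds $\Sp_\psi$ with $\psi$ in a Magnus kernel are exactly the homology spheres with $\lambda\in m\Z$. The map in the statement is injective by Singer's theorem.
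\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:derived}]
Let $T$ be the tree $\langle\rho,[h_1,\dots,h_L;z]\rangle$, where $\rho$ and $z$ are leaves, $L=2^n(c+1)$, and each hair has degree $1$. By Theorem \ref{thm:trees} and Lemma \ref{lem:heegaard}, it is enough to show that surgery along a clasper of shape $T$ is a regluing by an element of the $n$-th derived subgroup of some $\Mag_{h,1}(c)$.

Replace each hair by a leaf bounding a genus one surface, and call the resulting clasper $C$. Enlarge $S(C)$ to a copy of $\Sigma_{h,1}$ as in the proof of Theorem \ref{thm:main}. Cut $C$ into $2^n$ consecutive blocks of $c+1$ nodes each. By Lemma \ref{lem:brunnian}, a model for any block belongs to $\Mag_{h,1}(c)$. Join the blocks in consecutive pairs, then join these pairs in pairs, and so on. By Lemma \ref{lem:model}, this gives a model for $C$ in the $n$-th derived subgroup of $\Mag_{h,1}(c)$.
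\end{proof}

\end{document}
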